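\documentclass[10pt,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Non-perturbative mutual information from inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inflation correlates regions of space that end up far outside each other's horizon. We derive a closed formula for the mutual information between two distant balls, keeping every field mode inside them and the squeezing phases of the state. Its relative error is at most of the order of radius over separation, uniformly in the Hubble radius and in the duration of inflation. It reproduces the exact flat-space coefficient $4/15$. For super-horizon balls it depends only logarithmically on the scales involved and stays frozen in the radiation era, so the power-law growth found in an earlier perturbative estimate is absent. We also prove that the entanglement of formation between the balls decays with their separation at least as fast as $r^{-12}\log r$.
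\end{abstract}

\maketitle

\section{I. Introduction}

The mutual information between separated regions is one of the few entropic quantities of a quantum field that need no ultraviolet cutoff. For a massless scalar in flat space its long-distance behavior is known both numerically~\cite{Shiba} and analytically~\cite{Cardy,AF}.

Much less is known in cosmology. The entropy of a single super-horizon ball in de Sitter space was obtained in Ref.~\cite{MP}. Espinosa-Portal\'es and Garc\'ia-Bellido~\cite{EG} estimated the mutual information of two balls after inflation. They averaged over squeezing phases, expanded in the cross-correlator and borrowed the dependence on the radii from flat space. They found a logarithmic decay with distance, multiplied by a prefactor that grows as a power of the radii and of time. Whether this signals enhanced quantum correlations was left open.

Later work avoided these approximations by keeping one or a few smeared modes per region. Martin and Vennin~\cite{MV} found that the mutual information of two coarse-grained modes saturates at large distance. Ribes-Metidieri, Agullo and Bonga~\cite{RAB} showed that for super-horizon modes it is independent of the Hubble rate at leading order, and that two such modes are no more entangled than in flat space. See also Refs.~\cite{NO,BCLV}. Discarding modes can only decrease correlations, so calculations of this kind give lower bounds for the regions themselves. They cannot exclude that the infinitely many remaining modes carry a large amount of information or entanglement.

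In this paper we keep all the modes. We determine the mutual information at large separation for every ratio of the radii to the Hubble radius, with a controlled error, and we bound the entanglement from above.

Section II fixes definitions and states the results. Section III describes the state. In section IV we write the mutual information as an average of determinants, which we evaluate in section V. Section VI treats limiting regimes, the radiation era and Primordial Black Holes (PBH), and section VII concludes. The entanglement bound is proved in the Appendix.

\section{II. Information shared by two regions}

The mutual information of a bipartite state is $I=S_A+S_B-S_{AB}$, with $S$ the von Neumann entropy. Its entanglement of formation $E_F$ is the least average entanglement entropy over decompositions into pure states. Neither quantity increases under operations performed separately on the two sides.

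By a finite subsystem of a region we mean finitely many canonical pairs, obtained by smearing the field and its momentum with smooth functions supported there. We define $I(A,B)$ and $E_F(A,B)$ for two regions as the suprema over their finite subsystems.

Let $A$ and $B$ be balls of comoving radii $R_A$ and $R_B$, with centers a distance $r$ apart. Inflation lasts from conformal time $\eta_0=-L$ to $\eta_{\rm end}<0$. The estimate of Ref.~\cite{EG} at a time $\eta$ in the radiation era is
\begin{equation}\label{EG}
I\simeq\frac1{16}\frac{R_A^2R_B^2}{\eta_{\rm end}^4}\Big(\frac{\eta}{\eta_{\rm end}}\Big)^4\Big[\log\frac Lr+1-\gamma\Big]^2 ,
\end{equation}
where $\gamma$ is Euler's constant.

We write $\lambda=-\eta\le L$ for the comoving Hubble radius during inflation, $R_{\min}$ for the smaller radius, and $\epsilon=\max(R_A,R_B)/r$. Modes with $k>1/L$ are in the Bunch-Davies state. Longer modes only have to obey the bound (\ref{IR}) below, which involves a constant $M$. All constants, whether denoted by $C$ or implied by $O$, $\lesssim$ and $\asymp$, depend on $M$ alone. We assume throughout that $r\le L$, that $\epsilon$ is smaller than such a constant, and that $R_{\min}\ge re^{-1/\sqrt\epsilon}$. The last condition only excludes exponentially unequal radii.

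Our main result is that at any time during inflation
\begin{equation}\label{main}
\boxed{\;I(A,B)=-\frac\pi4\int_{|s|<\epsilon^{-1/2}}\frac{ds}{\cosh^2\pi s}\,\log\Big[1-\frac{K^2}{\ell_A(s)\,\ell_B(s)}\Big]\times\big[1+O(\epsilon)\big].\;}
\end{equation}
Here, for a ball of radius $R$,
\begin{equation}\label{ell}
\ell(s)=\log\frac{L_*}{2R}-2\gamma-{\rm Re}\,\psi\big(\tfrac12+is\big)+\frac{8s^2+2\lambda^2/R^2}{1+4s^2},
\end{equation}
$\psi$ is the digamma function, and $L_*\asymp L$ is defined in (\ref{IR}). The quantity $K$ is the normalized two-point function, given exactly in (\ref{K}). It satisfies
\begin{equation}
K=\log\frac{L_*}r+1-\gamma+\frac{\lambda^2}{r^2}+O\Big(\frac{r^2+\lambda^2}{L^2}\Big).
\end{equation}
Equation (\ref{main}) does not require $I$ to be small.

For super-horizon balls, $R_{\min}\ge\lambda$, we prove three further statements.
\begin{itemize}
\item The integral reduces to
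\begin{equation}\label{super}
I=-\frac12\log\Big[1-\frac{K^2}{\bar\ell_A\bar\ell_B}\Big]\Big[1+O\Big(\frac1{\log^2\epsilon}\Big)\Big],\qquad
\bar\ell=\log\frac{L_*}{2R}+3-\gamma-\frac{\pi^2}6\Big(1-\frac{\lambda^2}{R^2}\Big).
\end{equation}
The leading term persists in the radiation era while the balls are super-horizon.
\item Observables that are invariant under a constant shift of the curvature perturbation share only
\begin{equation}\label{grad}
I_\nabla=\frac{164}{45}\frac{R_A^2R_B^2}{r^4}\Big[1+O\Big(\epsilon+\frac{r^2}{L^2}+\frac{\lambda^2}{R_{\min}^2}\Big)\Big].
\end{equation}
\item The entanglement between the full regions obeys
\begin{equation}\label{EF}
E_F(A,B)\lesssim\Big(\frac{R_AR_B}{r^2}\Big)^6\log\frac{r^2}{R_AR_B}.
\end{equation}
\end{itemize}

\section{III. The quantum state from inflation}

The Mukhanov-Sasaki variable $v=z\zeta$ obeys $v''+(c_s^2k^2-z''/z)v=0$, and its momentum is $\pi_v=v'-(z'/z)v$. As in Ref.~\cite{EG}, we take $c_s=1$ and $z\propto1/\lambda$ during inflation. We use the canonical pair
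\begin{equation}
\phi=\lambda v\propto\zeta,\qquad p=\pi_v/\lambda-\nabla^2v .
\end{equation}
This transformation and its inverse are local, so it preserves the set of observables of each region.

\subsection{Power spectra}

The Bunch-Davies modes are $\phi_k=(1-ik\lambda)e^{ik\lambda}/\sqrt{2k^3}$ and $p_k=-ik^3e^{ik\lambda}/\sqrt{2k^3}$. The symmetrized $\phi\phi$, $\phi p$ and $pp$ spectra are therefore
\begin{equation}\label{BD}
X=\frac{1+k^2\lambda^2}{2k^3},\qquad Y=\frac{k\lambda}2,\qquad P=\frac{k^3}2\qquad(k>1/L).
\end{equation}
For $k<1/L$ we allow any homogeneous and isotropic Gaussian state of zero mean, pure or mixed, so that $XP-Y^2\ge1/4$. With $\int_k=\int d^3k/(2\pi)^3$, we assume the first relation below and define $L_*$ by the second:
\begin{equation}\label{IR}
\int_{k<1/L}(X+L^6P)\le M,\qquad \log\frac{L_*}L=4\pi^2\int_{k<1/L}X .
\end{equation}

It is enough to impose the bound at the onset of inflation, where it holds for instance for the instantaneous Minkowski vacuum of $(v,\pi_v)$. Indeed, the equations of motion are $\partial_\lambda\phi=k^2\lambda\phi-\lambda^2p$ and $\partial_\lambda p=k^4\phi-k^2\lambda p$. For $k<1/L$ the vector $(\phi,L^3p)$ thus obeys a linear system with coefficients at most $1/L$, and $M$ grows by at most a factor $e^4$.

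\subsection{Correlation functions of smeared fields}

For a pair $u=(f,g)$ of complex test functions, let
\begin{equation}
O_u=\int d^3x\,(f\phi+gp),\qquad q=\int d^3x\,f,\qquad j=\lambda f-\nabla^2g .
\end{equation}
We call $u$ neutral if $q=0$. By (\ref{BD}), the covariance $V(u,u')=2\pi^2\langle\{O_u^\dagger,O_{u'}\}\rangle$ is
\begin{equation}\label{V}
V(u,u')=4\pi^2\int_k\Big[\frac{\hat f^*\hat f'-q^*q'\,\theta(1-kL)}{2k^3}+\frac{\hat\jmath^*\hat\jmath'}{2k}\Big]+\mathcal G(u,u').
\end{equation}
The last term corrects for the long modes. With $\mathbf f=(f,\,j/L,\,g/L^3)^T$ and $\varsigma=\sin(k|\vec x|)/(k|\vec x|)$, it is $\mathcal G=\iint\mathbf f(\vec x)^\dagger G(\vec x-\vec y)\,\mathbf f'(\vec y)$, where
\begin{equation}\label{G}
G(\vec x)=\int_0^{1/L}\frac{dk}k
\begin{pmatrix}1-\varsigma+2k^3X\varsigma&0&2k^3L^3Y\varsigma\\0&-k^2L^2\varsigma&0\\2k^3L^3Y\varsigma&0&2k^3L^6P\varsigma\end{pmatrix}.
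\end{equation}
This kernel is even and entire. By (\ref{IR}) and $Y^2\le XP$, it is bounded by $C$ for complex $\vec x$ of norm at most $2L$.

For disjoint supports the first term of (\ref{V}) equals
\begin{equation}\label{pos}
\iint d^3x\,d^3y\,\Big[f^*(\vec x)f'(\vec y)\Big(\log\frac L{|\vec x-\vec y|}+1-\gamma\Big)+\frac{j^*(\vec x)j'(\vec y)}{|\vec x-\vec y|^2}\Big].
\end{equation}
In particular
\begin{equation}\label{K}
K\equiv4\pi^2\langle\phi(0)\phi(\vec r)\rangle=\log\frac Lr+1-\gamma+\frac{\lambda^2}{r^2}+G_{11}(\vec r)+\frac{\lambda^2}{L^2}G_{22}(\vec r).
\end{equation}
For $r\le L$ we have $G_{11}\ge0$ and $G_{22}\ge-1/2$. Hence
\begin{equation}\label{w}
K\gtrsim w,\qquad K=\log(L_*/r)+O(w),\qquad\text{where }w=1+\lambda^2/r^2 .
\end{equation}

\section{IV. Entropy of Gaussian subsystems}

Consider $n$ modes with covariance matrix $\Gamma$, commutator matrix $i\omega$ and symplectic eigenvalues $\nu_a\ge1/2$. Their entropy is~\cite{CH}
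\begin{equation}\label{S}
S=\sum_a\big[(\nu_a+\tfrac12)\log(\nu_a+\tfrac12)-(\nu_a-\tfrac12)\log(\nu_a-\tfrac12)\big]
=n+\frac12\int_{-1/2}^{1/2}dt\,\log\det(\Gamma+it\omega),
\end{equation}
because $\det(\Gamma+it\omega)=\prod_a(\nu_a^2-t^2)$. The second expression is a variant of the resolvent representations used for free fields in Refs.~\cite{CH,ACHP}.

Set $2t=\tau=\tanh\pi s$. Then $dt$ becomes the probability measure
\begin{equation}
d\mu=\frac{\pi\,ds}{2\cosh^2\pi s},
\end{equation}
a weight familiar from long-distance expansions in conformal theories~\cite{AF,CTT}. Up to a factor $4\pi^2$, $\Gamma+it\omega$ is the matrix of the Hermitian form
\begin{equation}
Q_s(u)=2\pi^2\big[(1+\tau)\langle O_u^\dagger O_u\rangle+(1-\tau)\langle O_uO_u^\dagger\rangle\big].
\end{equation}
Both expectation values are non-negative, so
\begin{equation}\label{comp}
(1-|\tau|)\,Q_0\le Q_s\le2Q_0 .
\end{equation}

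Observables in $A$ commute with those in $B$, so the off-diagonal block of $Q_s$ is $V$ for every $s$. For finite subsystems, (\ref{S}) gives
\begin{equation}\label{avg}
I=\int d\mu\,I_s,\qquad I_s=-\frac12\log\frac{\det Q_s^{AB}}{\det Q_s^A\det Q_s^B}=-\frac12\sum_a\log\big[1-\rho_a(s)^2\big].
\end{equation}
Here $\rho_1\ge\rho_2\ge\dots$ are the singular values of the off-diagonal block in bases orthonormal for $Q_s^A$ and $Q_s^B$. By the min-max principle they increase with the subsystems. Taking an increasing sequence of subsystems whose test functions are dense, monotone convergence extends (\ref{avg}) to the full regions.

\section{V. The non-perturbative computation}

We first reduce the form $Q_s$ of one ball to a problem on an interval and solve that problem exactly. We then use the solution to control all multipoles of the coupling between the balls.

\subsection{Reduction to an interval}

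Place the origin at the center of a ball of radius $R$. For each unit vector $\hat n$ and all real $k$, write
\begin{equation}\label{F}
F_{\hat n}(k)=\hat f(k\hat n)+ik\,\hat\jmath(k\hat n)=\int_{-R}^Rdx\,\chi_{\hat n}(x)e^{-ikx}.
\end{equation}
The function $\chi_{\hat n}$ is built from integrals of $f$ and $j$ over the planes $\hat n\cdot\vec x=x$, so it is smooth and supported in $(-R,R)$. A Bunch-Davies mode $\vec k=k\hat n$ contributes $|F_{\hat n}(k)|^2/2k^3$ to $\langle O^\dagger O\rangle$ and $|F_{-\hat n}(-k)|^2/2k^3$ to $\langle OO^\dagger\rangle$.

Introduce an effective radius $R_s=c_0(1+|s|)R$, with $c_0\ge8$ an absolute constant fixed below. For $\chi$ with Fourier transform $F$, define
\begin{align}
\mathcal E(\chi)&=\int_{-\infty}^\infty\frac{dk}{2|k|}(1+\tau\,{\rm sgn}\,k)\big[|F(k)|^2-|F(0)|^2\theta(1-|k|R_s)\big]\label{Ek}\\
&=\iint dx\,dy\,\chi^*(x)\chi(y)\Big[\log\frac{R_s}{|x-y|}-\gamma+\frac{i\pi\tau}2{\rm sgn}(x-y)\Big].\label{Ex}
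\end{align}
The commutator does not depend on the state, so comparison with (\ref{V}) yields the identity
\begin{equation}\label{QN}
Q_s(u)=N(u)^2+|q|^2\log\frac L{R_s}+\mathcal G(u,u),\qquad N(u)^2=\int\frac{d^2\hat n}{4\pi}\,\mathcal E(\chi_{\hat n}).
\end{equation}

\subsection{Solution on the interval}

Let $m_n=\int x^n\chi\,dx$. We prove three facts:
\begin{gather}
|m_n|^2\lesssim R_s^{2n}\,\mathcal E(\chi)\quad\text{for all }n\ge0,\label{mom1}\\
\inf_{(m_0,m_1)=(1,-\lambda)}\mathcal E=b\equiv\ell(s)-\log\frac{L_*}{R_s}\asymp1+\frac{\lambda^2}{R_s^2},\label{b}\\
\inf_{(m_0,m_1,m_2)=(0,1,-2\lambda)}\mathcal E=\frac{18}{(9+4s^2)R^2}\Big[1+\frac{8\lambda^2/R^2}{1+4s^2}\Big].\label{dip1}
\end{gather}

Set $R=1$. The kernel in (\ref{Ex}) is in $L^4$, so $\mathcal E$ and the moments are continuous on $L^{4/3}(-1,1)$. Test functions are dense in that space, and we may work there. Write $\mathcal E(\chi,\chi')=\int\chi^*\Phi_{\chi'}$. The potential $\Phi_\chi$ is continuous and satisfies
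\begin{equation}\label{Phi}
\Phi_\chi'(x)=-{\rm PV}\!\int\frac{\chi(y)\,dy}{x-y}+i\pi\tau\chi(x).
\end{equation}
This is a classical singular integral operator~\cite{Mus}, which also governs chiral fields on an interval~\cite{ACHP}. Consider the following function and its Cauchy transform:
\begin{equation}
\chi_0(x)=\frac{\cosh\pi s}{\pi\sqrt{1-x^2}}\Big(\frac{1-x}{1+x}\Big)^{is},\qquad
U(\xi)=\int\frac{\chi_0(y)\,dy}{\xi-y}=\frac1{\sqrt{\xi^2-1}}\Big(\frac{\xi-1}{\xi+1}\Big)^{is}.
\end{equation}
Expanding $U$ at infinity gives the moments $m_0,\dots,m_4$ of $\chi_0$:
\begin{equation}\label{M}
1,\qquad-2is,\qquad\tfrac12-2s^2,\qquad\tfrac{is}3(4s^2-5),\qquad\tfrac38-\tfrac73s^2+\tfrac23s^4 .
\end{equation}

The two boundary values of $U$ on the interval average to $i\pi\tau\chi_0$, so $\Phi_{\chi_0}$ is constant. We evaluate it at $x=1$ using the beta integral $\int\chi_0\log(1-y)\,dy=\log2+\psi(\frac12+is)+\gamma$ and the identity ${\rm Im}\,\psi(\frac12+is)=\pi\tau/2$. The result is
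\begin{equation}
\mathcal E(\chi_0)=\log(R_s/2)-2\gamma-{\rm Re}\,\psi(\tfrac12+is).
\end{equation}
Since ${\rm Re}\,\psi(\frac12+is)-\log(1+|s|)$ is bounded, we can fix $c_0$ so that $1\le\mathcal E(\chi_0)\le C$ for all $s$. Functions with $m_0=0$ are $\mathcal E$-orthogonal to $\chi_0$, and have $\mathcal E\ge0$ by (\ref{Ek}). Therefore
\begin{equation}\label{split}
\mathcal E(\chi)=|m_0|^2\mathcal E(\chi_0)+\mathcal E(\chi-m_0\chi_0)\ge|m_0|^2 .
\end{equation}

For $h$ analytic near the interval, (\ref{Phi}) now gives
\begin{equation}\label{h}
\Phi'_{h\chi_0}(x)=\int\frac{h(x)-h(y)}{x-y}\,\chi_0(y)\,dy .
\end{equation}
Take $\chi_1=(x+2is)\chi_0$ and $\chi_2=(x^2+\frac43isx-\frac12-\frac23s^2)\chi_0$. By (\ref{M}), the moments of $\chi_n$ of order less than $n$ vanish, and
\begin{equation}
\kappa_1\equiv\int x\chi_1=\frac{1+4s^2}2,\qquad\int x^2\chi_1=-\frac{4is}3\kappa_1,\qquad\kappa_2\equiv\int x^2\chi_2=\frac{(1+4s^2)(9+4s^2)}{72}.
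\end{equation}
By (\ref{h}), the potential of $\chi_n$ is a polynomial with leading term $x^n/n$. Thus $\mathcal E(\chi_n)=\kappa_n/n$, and $\chi_n$ is orthogonal to every function with $m_0=\dots=m_n=0$. The minimizers in (\ref{b}) and (\ref{dip1}) are consequently
\begin{equation}
\chi_0+\frac{2is-\lambda}{\kappa_1}\chi_1\qquad\text{and}\qquad\frac{\chi_1}{\kappa_1}+\frac{4is/3-2\lambda}{\kappa_2}\chi_2 .
\end{equation}
Their values of $\mathcal E$ are $\mathcal E(\chi_0)+(4s^2+\lambda^2)/\kappa_1$ and $1/\kappa_1+(8s^2/9+2\lambda^2)/\kappa_2$. This proves (\ref{b}) and (\ref{dip1}).

To prove (\ref{mom1}), note that $|\xi U(\xi)|\asymp1$ for $|\xi|\ge2(1+|s|)$. If $h$ is analytic on the closed disc of that radius, then
\begin{equation}\label{cont}
\Big|\int h\chi_0\Big|=\Big|\oint\frac{d\xi}{2\pi}\,hU\Big|\lesssim\max_{\rm disc}|h| .
\end{equation}
This gives (\ref{mom1}) for $\chi_0$, so by (\ref{split}) we may assume $m_0=0$. For $|\xi|=4(1+|s|)$ let $h_\xi(x)=[U(\xi)(\xi-x)]^{-1}-1$, which is bounded by $C$ on the disc. The function $h_\xi\chi_0$ has zero integral. By (\ref{h}), its potential is $-\log(1-x/\xi)$ plus a constant. Hence $\mathcal E(h_\xi\chi_0)=-\int h_\xi\chi_0\log(1-x/\xi^*)\lesssim1$ by (\ref{cont}). The Cauchy-Schwarz inequality for $\mathcal E$ then gives
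\begin{equation}
\Big|\sum_{n\ge1}\frac{m_n^*}{n\,\xi^n}\Big|^2=|\mathcal E(\chi,h_\xi\chi_0)|^2\lesssim\mathcal E(\chi).
\end{equation}
Cauchy's estimate yields $|m_n|\lesssim n\,4^n(1+|s|)^n\sqrt{\mathcal E}$, which implies (\ref{mom1}).

\subsection{One ball}

In this subsection and the next we take $|s|<\epsilon^{-1/2}$, so that $\beta\equiv R_s/r\lesssim\sqrt\epsilon$ is small.

Let $f_n(\hat n)=\int(\hat n\cdot\vec x)^nf$, and define $j_n$ and $g_n$ likewise. From (\ref{F}) and the definition of $j$,
\begin{equation}\label{rel}
m_n(\chi_{\hat n})=f_n-nj_{n-1},\qquad j_n=\lambda f_n-n(n-1)g_{n-2}.
\end{equation}
The quantity $N^2$ is a sum of non-negative contributions from the spherical harmonic components of $\chi_{\hat n}$. By (\ref{rel}), the isotropic component has moments $(q,-\lambda q)$. The coefficient of $\hat n_i$ has moments $(0,D_i,-2\lambda D_i)$, where $\vec D=\int\vec xf$. Thus (\ref{b}) and (\ref{dip1}) give the lower bounds in
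\begin{equation}\label{inf3}
\inf_{q=1}N^2=b,\qquad\inf_{q=0,\ \vec D\text{ fixed}}N^2=\frac{6|\vec D|^2}{(9+4s^2)R^2}\Big[1+\frac{8\lambda^2/R^2}{1+4s^2}\Big].
\end{equation}
To see that equality holds, take a test function $\chi$ obeying the constraints in (\ref{b}) or in (\ref{dip1}), and put $F_{\hat n}=F$ or $F_{\hat n}=(\hat n\cdot\vec D)F$ respectively. Set
\begin{equation}
\hat f(k\hat n)=\tfrac12[F_{\hat n}(k)+F_{-\hat n}(-k)],\qquad\hat g(k\hat n)=\frac{F_{\hat n}(k)-(1+ik\lambda)\hat f(k\hat n)}{ik^3}.
\end{equation}
The constraints cancel the singularity at $k=0$. Both transforms are then entire functions of $k^2$, multiplied by $\vec k\cdot\vec D$ in the second case. By the Paley-Wiener theorem, $f$ and $g$ are test functions in the ball, and they reproduce $F_{\hat n}$.

Next we bound all multipoles. The polynomials $f_n$ and $j_{n-1}$ have opposite parity, so (\ref{mom1}) bounds the mean square of each over the sphere by $CR_s^{2n}N^2$. The maximum over the sphere of a homogeneous polynomial of degree $n$ is at most $n+1$ times its root mean square. Polarization bounds its tensor components by $e^n$ times that maximum. Using also (\ref{rel}) and $\lambda\le L$, we get for every monomial $x^\alpha$ of degree $n$
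\begin{equation}\label{mom3}
\Big|\int x^\alpha f\Big|\lesssim(CR_s)^nN,\qquad\Big|\int x^\alpha j\Big|\lesssim(CR_s)^{n+1}N,\qquad\Big|\int x^\alpha g\Big|\lesssim L(CR_s)^{n+2}N .
\end{equation}
Since $\int\vec xj=\lambda\vec D$, the first two bounds combine to give $|\vec D|\lesssim R_sN/\sqrt b$.

Insert the Taylor series of $G$ into $\mathcal G(u,u)$. It has no linear term and $G_{12}=0$, so (\ref{mom3}) gives $\mathcal G(u,u)=|q|^2G_{11}(0)+O(N^2R_s^2/L^2)$. As $G_{11}(0)=\log(L_*/L)$, Eq.~(\ref{QN}) becomes
\begin{equation}\label{diag}
Q_s(u)=N(u)^2\big[1+O(R_s^2/L^2)\big]+|q|^2\log(L_*/R_s).
\end{equation}
In particular $Q_s\ge N^2/2$.

In a finite subsystem, let $e$ minimize $Q_s$ subject to $q=1$. It is $Q_s$-orthogonal to all neutral $u$ in that subsystem. For all sufficiently large subsystems, (\ref{inf3}) and (\ref{diag}) imply
\begin{equation}\label{sigma}
\sigma\equiv Q_s(e)=\ell(s)\big[1+O(R_s^2/L^2)\big],\qquad N(e)^2\lesssim b .
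\end{equation}

Finally, define $d=\ell-K$ and $\delta=\beta\sqrt{w/b}$. Equation (\ref{b}) gives $\beta^2b\lesssim w\le1+C\beta^2b$, and (\ref{w}) gives $d=b+\log(1/\beta)+O(w)$. It follows that
\begin{equation}\label{d}
d\asymp b+\log(1/\beta)\gtrsim w,\qquad\beta^2\lesssim\delta\lesssim\beta,\qquad\delta^2\ell=\beta^2\frac wb(K+d)\lesssim\beta K .
\end{equation}

\subsection{Two balls}

Let $u$ be supported in $A$ and $u'$ in $B$, with $\vec x$ and $\vec y$ measured from the respective centers. Apart from the constant $\log(L/r)$, the kernels in (\ref{G}) and (\ref{pos}) are analytic and bounded, in units of $r$, on the complex polydisc $|x_i|,|y_i|\le r/20$. Their Taylor series express $V(u,u')$ as a sum of rank-one terms. Each term is a product of one normalized moment from each ball, taken from the list
\begin{equation}
r^{-n}\!\int x^\alpha f,\qquad r^{-n-1}\!\int x^\alpha j,\qquad r^{-n}L^{-3}\!\int x^\alpha g ,
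\end{equation}
with a coefficient $O(20^{n+n'})$ for degrees $n$ and $n'$.

The two monopoles $q$ and $\lambda q/r$ are at most $\sqrt w|q|$, and the monopole-monopole terms add up to exactly $Kq^*q'$. By (\ref{mom3}) and the bound on $\vec D$, every other normalized moment is $O\big(\delta\,(C\beta)^{\max(n-2,0)}N\big)$. The series therefore converges geometrically, and
\begin{equation}\label{cross}
|V(u,u')-Kq^*q'|\lesssim\sqrt w\,|q|\,\delta_BN(u')+\sqrt w\,|q'|\,\delta_AN(u)+\delta_A\delta_BN(u)N(u').
\end{equation}

From now on $\beta$ denotes the larger of $\beta_A$ and $\beta_B$. Use a basis consisting of $e_A$, $e_B$ and $Q_s$-orthonormal neutral vectors in each ball. By (\ref{sigma}), $\delta N(e)\lesssim\beta\sqrt w$. The off-diagonal block then has three parts:
\begin{itemize}
\item the entry $V(e_A,e_B)=K+O(\beta w)$;
\item the coupling of $e_A$ to the neutral vectors of $B$, of norm $O(\sqrt w\,\delta_B)$, and the same with $A\leftrightarrow B$;
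\item the neutral-neutral block $T$, whose rank-one terms sum to a trace norm $O(\delta_A\delta_B)$.
\end{itemize}
Taking the Schur complement of all the neutral vectors in (\ref{avg}), we find
\begin{equation}
e^{-2I_s}=\det(1-TT^\dagger)\;\frac{[\sigma_A+O(w\delta_B^2)][\sigma_B+O(w\delta_A^2)]-|K+O(\beta w)|^2}{\sigma_A\sigma_B}.
\end{equation}

Let $\rho^2=K^2/\ell_A\ell_B$. By (\ref{d}), the numerator is $\sigma_A\sigma_B-K^2+O(\beta wK)$, and the determinant is $1+O(\delta_A^2\delta_B^2)=1+O(\beta^2\rho^2)$. By (\ref{w}) we have $r^2/L^2\lesssim w/K$, so $\sigma=\ell\,[1+O(\beta w/K)]$. The fraction is therefore $1-\rho^2+O(\rho^2\beta w/K)$. Moreover $1-\rho^2\ge d_A/(K+d_A)\gtrsim w/K$, so the fraction equals $(1-\rho^2)[1+O(\beta\rho^2)]$. Since $\rho^2\le-\log(1-\rho^2)$, we conclude that
\begin{equation}\label{Is}
I_s=J(s)\,[1+O(\beta)],\qquad J=-\frac12\log(1-\rho^2)=\frac12\log\Big[1+\frac{K^2}{K(d_A+d_B)+d_Ad_B}\Big].
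\end{equation}
No constant depends on the number of modes, so (\ref{Is}) holds for the full regions.

\subsection{The integral over $s$}

Let $I_*$ be the integral of $J\,d\mu$ over $|s|<\epsilon^{-1/2}$. In this range $\log(r/R_s)\asymp\log(r/R)$, so (\ref{b}) and (\ref{d}) give $(1+|s|)^{-2}d(0)\lesssim d(s)\lesssim d(0)$. By concavity of the logarithm,
\begin{equation}\label{J}
J(0)\lesssim J(s)\lesssim(1+|s|)^4J(0).
\end{equation}
Hence $I_*\asymp J(0)$, and the error in (\ref{Is}) integrates to $O(\epsilon I_*)$. Also $\ell(0)/K\lesssim r^2/R^2$, so $I_*\gtrsim R_A^2R_B^2/r^4$.

It remains to bound $I_s$ for larger $|s|$. The sum of the square roots of the singular values of a matrix is subadditive~\cite{McC}. Applied to the rank-one expansion at $s=0$, in which the monopole factors obey $\sqrt w|q|\lesssim N$ and $K^2\lesssim\sigma_A\sigma_B$, this gives $\sum_a\rho_a(0)^{1/2}\lesssim1$.

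Put $\vartheta=1-|\tau|\ge e^{-2\pi|s|}$. The numbers $1-\rho_a$ are the lowest eigenvalues of $Q_s^{AB}$ relative to $Q_s^A\oplus Q_s^B$. Thus (\ref{comp}) and the min-max principle imply
\begin{equation}
\rho_a(s)\le\rho_a(0)/\vartheta,\qquad1-\rho_a(s)\ge\tfrac12\vartheta\,[1-\rho_a(0)] .
\end{equation}
At most $C\vartheta^{-1/2}$ indices have $\rho_a(0)>\vartheta/2$. Each contributes to $I_s$ at most $\frac12\log(4/\vartheta)$ more than it does to $I_0$. The remaining indices contribute at most $\sum_a[\rho_a(0)/\vartheta]^{1/2}$. For all $s$, therefore,
\begin{equation}\label{tail}
I_s\le I_0+C(1+|s|)e^{\pi|s|}.
\end{equation}
The density of $\mu$ decays as $e^{-2\pi|s|}$, so the range $|s|\ge\epsilon^{-1/2}$ contributes $O(\epsilon I_*+e^{-3/\sqrt\epsilon})$. Our assumption on $R_{\min}$ gives $\epsilon I_*\gtrsim\epsilon^3e^{-2/\sqrt\epsilon}$, which absorbs the last term. This proves (\ref{main}).

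\section{VI. Phenomenology}

We will need a few averages. From $\int d\mu\,e^{ist}=t/[2\sinh(t/2)]$ we get $\int d\mu\,s^2=1/12$ and $\int d\mu\,s^4=7/240$. The Laplace representations of $(\frac12+is)^{-1}$ and of $\psi$ give
\begin{equation}\label{means}
\int\frac{2\,d\mu}{1+4s^2}=\int_0^\infty\frac{t\,dt}{e^t-1}=\frac{\pi^2}6,\qquad
\int d\mu\,\psi(\tfrac12+is)=-\gamma+\int_0^\infty dt\,\frac d{dt}\frac t{e^t-1}=-\gamma-1 .
\end{equation}

\subsection{Small and large regions}

If $\lambda^2/R^2\gg\log(L/R)$ for both balls, the term in $\lambda^2$ dominates (\ref{ell}) and $\rho\ll1$. Dominated convergence, justified by (\ref{J}), then gives
\begin{equation}\label{small}
I\simeq\frac{R_A^2R_B^2K^2}{8\lambda^4}\int d\mu\,(1+4s^2)^2=\frac4{15}\frac{R_A^2R_B^2}{\lambda^4}K^2 .
\end{equation}
For $\lambda=L\to\infty$ this becomes $\frac4{15}R_A^2R_B^2/r^4$. That is the exact flat-space result, previously obtained with the replica method~\cite{Cardy,AF}, and it provides an independent check.

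For $r\gg\lambda$, Eq.~(\ref{small}) has the form that (\ref{EG}) takes during inflation, with a different coefficient. That form is thus correct for sub-Hubble balls. It fails for larger balls because inflation also enhances the fluctuations inside each of them, so $\ell$ cannot be replaced by its flat-space value.

Now let $R_{\min}\ge\lambda$. By (\ref{means}), the mean of $\ell(s)$ is the quantity $\bar\ell$ in (\ref{super}). Also $\ell(s)-\bar\ell=O(\log(2+|s|))$, and $d\asymp\log(r/R)$ throughout the range of integration. The last expression in (\ref{Is}) shows that the first and second derivatives of $J$ with respect to $d_A$ and $d_B$ are $O(J/|\log\epsilon|)$ and $O(J/\log^2\epsilon)$. Expand $J$ around $\ell=\bar\ell$. The linear term averages to zero, up to an exponentially small tail, and (\ref{super}) follows.

For very long inflation the leading term of (\ref{super}) becomes
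\begin{equation}
I\simeq\frac12\log\frac{\log(L/r)}{\log(r^2/R_AR_B)} .
\end{equation}
It grows only as the logarithm of the number of e-folds that elapsed before the scale $r$ left the horizon. As a more moderate example, take equal radii with $L_*/r=r/R=e^{10}$ and $R/\lambda=e^{20}$. The leading term of (\ref{super}) is then about $0.16$, whereas (\ref{EG}) exceeds $10^{35}$ already at the end of inflation.

\subsection{The radiation era}

After inflation $\zeta$ obeys $(z^2\zeta')'=z^2c_s^2\nabla^2\zeta$, with local matching conditions at any sudden transition. Signals travel at most the sound horizon $\Delta=\int c_s\,d\eta$, which equals $(\eta-|\eta_{\rm end}|)/\sqrt3$ for instantaneous reheating.

A smeared field in a ball of radius $R$ at time $\eta$ is therefore a smeared field in the concentric ball of radius $R+\Delta$ at the end of inflation. The same holds with the two times exchanged. Monotonicity of the mutual information gives
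\begin{equation}\label{causal}
I_{\rm end}(R_A-\Delta,R_B-\Delta)\le I_\eta(R_A,R_B)\le I_{\rm end}(R_A+\Delta,R_B+\Delta).
\end{equation}
Let $\lambda=|\eta_{\rm end}|$ and $\lambda,\Delta\le R_{\min}/2$. Replacing $R$ by $R\pm\Delta$ changes $\bar\ell$ by $O(\Delta/R)$, so
\begin{equation}\label{rad}
I_\eta=-\frac12\log\Big[1-\frac{K^2}{\bar\ell_A\bar\ell_B}\Big]\Big[1+O\Big(\frac1{\log^2\epsilon}+\frac\Delta{R_{\min}|\log\epsilon|}\Big)\Big],
\end{equation}
with $K$ and $\bar\ell$ evaluated at the end of inflation. This replaces (\ref{EG}) for the state with its squeezing phases retained. There is no growth proportional to $\eta^4$, whatever the background evolution during reheating.

The inequalities (\ref{causal}) also hold for $E_F$. They hold for $I_\nabla$ as well, provided $\zeta$ and $z^2\zeta'$ are matched continuously, so that a constant shift of $\zeta$ remains a symmetry.

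\subsection{Shift-invariant observables and PBH}

The slowly decaying part of $I$ is carried by the monopole $q$, that is, by the local mean of $\zeta$. A constant $\zeta$ merely rescales local coordinates and should not affect gravitational collapse~\cite{YBS}. This motivates the mutual information $I_\nabla$ of the neutral observables alone.

For neutral subsystems $e^{-2I_s}=\det(1-TT^\dagger)$. Of their normalized moments, $\vec D/r$ is $O(\beta N)$ and all others are $O(\beta^2N)$, each ball entering with its own $\beta$. Up to a trace norm $O(\beta\beta_A\beta_B)$, the block $T$ is thus the dipole-dipole term
\begin{equation}
r^{-2}\,D_i^*D_l'\,\big[\delta_{il}-2\hat r_i\hat r_l+O(r^2/L^2)\big].
\end{equation}
The leading matrix is orthogonal. By (\ref{inf3}) and (\ref{diag}), this term has three singular values $(9+4s^2)R_AR_B/6r^2$, with relative error $O(\beta+r^2/L^2+\lambda^2/R_{\min}^2)$. The tail bound (\ref{tail}) applies unchanged. Since
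\begin{equation}
\frac32\int d\mu\,\frac{(9+4s^2)^2}{36}=\frac{164}{45},
\end{equation}
we obtain (\ref{grad}).

Suppose that two PBH are formed by independent quantum channels acting on the fields in $A$ and in $B$. However non-linear these channels are, the mutual information of the PBH is at most $I(A,B)$ and their entanglement is at most (\ref{EF}). If the channels use only shift-invariant observables, the mutual information is at most $I_\nabla$. Under these assumptions distant PBH are almost unentangled, and in the second case they do not inherit the logarithmic correlations either.

\section{VII. Conclusions}

We have computed the mutual information between all the degrees of freedom of two distant balls in the inflationary state. The single formula (\ref{main}) covers flat space, horizon crossing and the super-horizon regime, and causality carries it into the radiation era. The slow decay with distance proposed in Ref.~\cite{EG} is confirmed, while the large prefactor is not. The bound (\ref{EF}) shows that the enhancement is not due to entanglement, whichever modes one selects in the two regions.

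These results assume linear perturbations and an exactly scale-invariant spectrum for $k>1/L$. We have not evaluated the constants in the error terms, and we do not claim that the exponent in (\ref{EF}) is optimal. We have not treated the phase-averaged state, which is a different, mixed state, nor quantum discord. Spectra with a peak, and non-Gaussian couplings between long and short modes, are natural next steps for applications to PBH.

\section{Appendix. The bound on entanglement}

We prove (\ref{EF}), assuming $R_{\min}\ge\lambda$. We use the following observation of Ref.~\cite{Wolf}. If the covariance matrix of a Gaussian state dominates that of a pure Gaussian state, then the first state is a mixture of displaced copies of the second. Displacements are local unitaries, so $E_F$ is at most the entanglement entropy of the pure state.

Define
\begin{equation}
\Omega(k)=\Omega_1+i\Omega_2=\frac P{1/2+iY}.
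\end{equation}
Then $\Omega_1>0$ and $|\Omega|\le2P$, and $\Omega=k^3/(1+ik\lambda)$ for $k>1/L$. The uncertainty relation reads $X\ge1/(2\Omega_1)$. For real $f$ and $g$ it gives
\begin{equation}\label{dom}
\langle O_u^2\rangle\ge\tfrac12\big(f-\Omega_2g,\ \Omega_1^{-1}(f-\Omega_2g)\big)+\tfrac12(g,\Omega_1g),
\end{equation}
where $(\cdot,\cdot)$ is the $L^2$ product.

Every pair of finite subsystems is contained in one for which $f$ and $g$ range over the same finite-dimensional space $W=W_A\oplus W_B$ of real test functions. Let $\Pi$ be the orthogonal projector on $W$. For any $h$,
\begin{equation}
(h,\Omega_1^{-1}h)\ge\sup_{h'\in W}\big[2(h,h')-(h',\Omega_1h')\big]=\big(\Pi h,(\Pi\Omega_1\Pi)^{-1}\Pi h\big).
\end{equation}
So (\ref{dom}) remains true on $W$ when $\Omega$ is replaced by the finite matrix $\Pi\Omega\Pi$. Its right-hand side is then the covariance of the pure state $\Psi\propto\exp[-\frac12(\phi,\Pi\Omega\Pi\,\phi)]$. It remains to bound the entanglement entropy of $\Psi$.

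Consider first the diagonal blocks. If $f$ is supported in a ball of radius $R$, then $|\hat f|^2\le\frac{4\pi}3R^3\|f\|^2$, so the modes $k<1/R$ carry at most a fraction $2/(9\pi)$ of $\|f\|^2$. For $k\ge1/R$ we have $\Omega_1\ge1/(2R^3)$. Hence $\Omega_1^{AA}\ge1/(4R_A^3)$, and likewise for $B$.

Consider next the off-diagonal block. Away from the origin, the kernel of $k^3/(1+ik\lambda)$ is
\begin{equation}
\frac1{4\pi^2i|\vec x|}\sum_\pm\pm\int_0^{e^{\pm i\pi/4}\infty}\frac{k^4e^{\pm ik|\vec x|}}{1+ik\lambda}\,dk .
\end{equation}
We have rotated the contours inside the sector $|\arg k|\le\pi/4$, where $|1+ik\lambda|\ge1/\sqrt2$. This kernel is analytic and $O(r^{-6})$ on the polydisc of section V. By (\ref{IR}), the long modes add an analytic term that is $O(L^{-6})$. The Taylor expansion into rank-one terms then shows that $\Omega^{AB}$ has trace norm $O\big((R_AR_B)^{3/2}/r^6\big)$.

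Local unitaries remove $\Omega_2^{AA}$ and $\Omega_2^{BB}$ and rescale $\Omega_1^{AA}$ and $\Omega_1^{BB}$ to the identity. In the new coordinates,
\begin{equation}
\Psi\propto\exp\big[-\tfrac12x^Tx-\tfrac12y^Ty-x^T(Z_1+iZ_2)y\big],\qquad\|Z_1\|_1+\|Z_2\|_1\lesssim\Xi\equiv\Big(\frac{R_AR_B}{r^2}\Big)^3 ,
\end{equation}
with real matrices $Z_1$ and $Z_2$. The position and momentum covariances on $A$ are
\begin{equation}
\tfrac12(1-Z_1Z_1^T)^{-1}\qquad\text{and}\qquad\tfrac12+\tfrac12Z_2(1-Z_1^TZ_1)^{-1}Z_2^T .
\end{equation}
Choose an orthonormal basis that diagonalizes $Z_1Z_1^T+Z_2Z_2^T$, with eigenvalues $t_a^2$. Then $\sum_at_a\lesssim\Xi\ll1$, and oscillator $a$ has mean occupation number at most $t_a^2$. Its entropy is at most that of a thermal state with this occupation, which is $O(t_a^2\log(1/t_a))$. By subadditivity,
\begin{equation}
S_A(\Psi)\lesssim\sum_at_a^2\log\frac1{t_a}\lesssim\Xi^2\log\frac1\Xi .
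\end{equation}
This bound does not depend on $W$, which proves (\ref{EF}).

\begin{thebibliography}{99}
\bibitem{Shiba} N.~Shiba, \emph{Entanglement entropy of two spheres}, arXiv:1201.4865.
\bibitem{Cardy} J.~Cardy, J. Phys. A \textbf{46}, 285402 (2013), arXiv:1304.7985.
\bibitem{AF} C.~Ag\'on and T.~Faulkner, JHEP \textbf{08} (2016) 118, arXiv:1511.07462.
\bibitem{MP} J.~Maldacena and G.~L.~Pimentel, JHEP \textbf{02} (2013) 038, arXiv:1210.7244.
\bibitem{EG} L.~Espinosa-Portal\'es and J.~Garc\'ia-Bellido, \emph{Long-range enhanced mutual information from inflation}, arXiv:2007.02828.
\bibitem{MV} J.~Martin and V.~Vennin, JCAP \textbf{10} (2021) 036, arXiv:2106.15100.
\bibitem{RAB} P.~Ribes-Metidieri, I.~Agullo and B.~Bonga, \emph{Inflation does not create entanglement in local observables}, arXiv:2409.16366; \emph{Entanglement and correlations between local observables in de Sitter spacetime}, arXiv:2511.17382.
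\bibitem{NO} Y.~Nambu and Y.~Ohsumi, \emph{Entanglement of coarse grained quantum field in the expanding universe}, arXiv:0909.2750.
\bibitem{BCLV} S.~Brahma, J.~Calder\'on-Figueroa, X.~Luo and V.~Vennin, \emph{Hidden quantum-informatic symmetries of quasi-de Sitter backgrounds}, arXiv:2607.00636.
\bibitem{CH} H.~Casini and M.~Huerta, \emph{Entanglement entropy in free quantum field theory}, J. Phys. A \textbf{42}, 504007 (2009).
\bibitem{ACHP} R.~Arias, H.~Casini, M.~Huerta and D.~Pontello, \emph{Entropy and modular Hamiltonian for a free chiral scalar in two intervals}, Phys. Rev. D \textbf{98}, 125008 (2018).
\bibitem{CTT} H.~Casini, E.~Test\'e and G.~Torroba, \emph{Mutual information superadditivity and unitarity bounds}, JHEP \textbf{09} (2021) 046.
\bibitem{Mus} N.~I.~Muskhelishvili, \emph{Singular Integral Equations} (Noordhoff, Groningen, 1953).
\bibitem{McC} C.~A.~McCarthy, \emph{$c_p$}, Israel J. Math. \textbf{5}, 249 (1967).
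\bibitem{YBS} S.~Young, C.~T.~Byrnes and M.~Sasaki, \emph{Calculating the mass fraction of primordial black holes}, JCAP \textbf{07} (2014) 045.
\bibitem{Wolf} M.~M.~Wolf, G.~Giedke, O.~Kr\"uger, R.~F.~Werner and J.~I.~Cirac, \emph{Gaussian entanglement of formation}, Phys. Rev. A \textbf{69}, 052320 (2004).
\end{thebibliography}

\end{document}
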